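\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Exact Fermi-motion corrections and the role of light sea quarks in the polarized structure functions and sum rules of nucleons and $A=3$ nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how nuclear binding and the light quark sea enter the polarized structure functions of $^3$He and $^3$H and their sum rules. At finite $Q^2$ the impulse approximation couples $g_1$ and $g_2$ through a $2\times2$ convolution. We diagonalize it exactly, with no expansion in the nucleon velocity or in $1/Q^2$. The two polarized Nachtmann moments do not mix, their nuclear weights do not depend on $Q^2$, and the Wandzura-Wilczek relation is preserved. This gives closed expressions for the Bjorken ratio $\eta$, for $d_2$ and $f_2$, and for the Lorentz color force components. It also gives a mirror ratio that measures $\delta\bar u-\delta\bar d$ and from which Fermi motion cancels. We then derive the one-loop scale dependence of the isovector Efremov-Leader-Teryaev integral in closed form, with all color factors. It contains a source term of order $\alpha_s/N_c$. The proton-minus-neutron sum rule is therefore broken at leading logarithmic order, even if the sea is flavor symmetric at the input scale.
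\end{abstract}

\maketitle

\section{Introduction}

Polarized $^3$He is the main effective neutron target in deep inelastic scattering (DIS). It has been used to measure $g_1$, $g_2$ and their moments from the scaling region down to very low $Q^2$~\cite{E142,Flay,E97110}. Global analyses, meanwhile, favor a positive asymmetry $\delta\bar u-\delta\bar d$ of the polarized light sea, although its size remains uncertain~\cite{Nocera}. To interpret the spin sum rules one must separate the effects of the sea from those of the nucleus.

Arbabifar, Atashbar Tehrani and Khanpour~\cite{AAK} studied this problem by folding two sets of polarized parton distribution functions (PDFs) with a Bjorken-limit nuclear kernel, the same for $g_1$ and $g_2$. One set ({\tt AKS14}) has an asymmetric sea and the other ({\tt NAAMY21}) a symmetric one. They found different structure functions, Bjorken ratios, Efremov-Leader-Teryaev (ELT) integrals and color forces, and attributed the differences to symmetry breaking. Two independent fits differ in many other respects, however, so this comparison does not isolate the sea.

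On the nuclear side, the standard finite-$Q^2$ treatment is the weak binding approximation~\cite{KMPW,KM,EM}. It mixes $g_1$ and $g_2$ through four kernels, which depend on $x^2/Q^2$ and are expanded to second order in the nucleon velocity. Light-front calculations exist for $^3$He in the Bjorken limit~\cite{LF} and for the tagged deuteron, including its first-moment sum rules~\cite{CW}. Target mass corrections for unpolarized nuclei are treated in Refs.~\cite{QE,Ruiz}. The Wandzura-Wilczek (WW) relation~\cite{WW} is known to survive target mass corrections~\cite{BT} and the intrinsic motion of free massless quarks~\cite{Zavada}.

On the QCD side, the one-loop twist-3 kernel is known~\cite{BPM}, has been implemented numerically~\cite{RRV}, and is now used in global fits~\cite{VPR,PV}. The analytic evolution equations for $g_2$, exact at large $N_c$~\cite{ABH} and approximate beyond it~\cite{BKM}, rescale each nonsinglet moment. They would keep a vanishing isovector ELT integral at zero, in line with its usual presentation as a consequence of a flavor-symmetric sea~\cite{ELT,Deur}.

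We obtain two results that are, to our knowledge, new. The first is the exact diagonal form of the finite-$Q^2$ impulse approximation, Eqs.~(\ref{main1}), (\ref{main2}) and (\ref{main3}). The second is the closed one-loop formula for the scale dependence of the isovector ELT integral, Eq.~(\ref{ELTevol}). The work is analytic. No fit is performed, and all numbers follow by arithmetic from published values.

Section~\ref{sec:N} gives a covariant representation of the nucleon moments, and Section~\ref{sec:A} applies it to nuclei. The Bjorken and ELT sum rules are treated in Sections~\ref{sec:Bj} and \ref{sec:ELT}, and the color forces in Section~\ref{sec:F}. Section~\ref{sec:C} contains our conclusions.

\section{Nucleon polarized structure functions and their moments}\label{sec:N}

Consider a spin-$1/2$ target with momentum $p$, mass $m=\sqrt{p^2}$, four-velocity $u=p/m$ and polarization vector $s$, where $s\cdot u=0$. We leave $m$ arbitrary in order to cover bound nucleons. At fixed $Q^2$, the vector $e=q/Q$ runs over the hyperboloid $e^2=-1$. With
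\begin{equation}
z=u\cdot e=\frac{Q}{2mx},\qquad \sigma=s\cdot e ,
\end{equation}
the antisymmetric electromagnetic tensor is
\begin{equation}\label{v}
W_{\mu\nu}=i\epsilon_{\mu\nu\alpha\beta}\,e^\alpha v^\beta,\qquad
v=\frac{g_1+g_2}{z}\,s-\frac{g_2}{z^2}\,\sigma\,u .
\end{equation}
We also need the spin-dependent symmetric part of the $\gamma Z$ interference tensor~\cite{AEL}. Its trace over the directions orthogonal to $q$ is a scalar linear in $s$, which we write as a constant times $\sigma h(x,Q^2)/z$. The constant is chosen so that in the parton model $h=g_5^{\gamma Z}=\sum_q e_qg_A^q(\delta q-\delta\bar q)$.

The functions $g_1$, $g_2$ and $h$ vanish below a positive threshold in $z$, and we assume that they are absolutely integrable in $x$. They may include the resonances and the elastic peak.

The place of the sea at leading twist is well known. With $\delta q^\pm=\delta q\pm\delta\bar q$, one has at leading order
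\begin{equation}\label{LO}
g_1^p-g_1^n=\tfrac16(\delta u^+-\delta d^+),\qquad
h^p-h^n=\tfrac16(\delta u^--\delta d^-).
\end{equation}
By charge conjugation, the twist-2 electromagnetic tensor depends only on $\delta q^+$ and $\delta g$, to all orders in $\alpha_s$. A change of $\delta\bar u-\delta\bar d$ at fixed $\delta q^+$ and $\delta g$ therefore leaves $g_1$, $g_2$ and every nuclear convolution of them unchanged. The differences found in Ref.~\cite{AAK} for these quantities must have another origin. The function $h$ does depend on the asymmetry.

Only $v$ modulo $e$ enters Eq.~(\ref{v}), so $v$ is a one-form on the hyperboloid. Let $G(x)=\int_x^\infty dy\,g_1(y)/y$, and let $\bar g_2=g_1+g_2-G$ be the deviation from the WW relation. Using $z\,\partial_zG=g_1$, we find
\begin{equation}\label{curl}
v=d\Big(\frac{\sigma G}{z}\Big)+\bar g_2\,d\Big(\frac{\sigma}{z}\Big),\qquad
dv=-\frac{x\,\partial_x\bar g_2}{z^2}\;dz\wedge d\sigma .
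\end{equation}
Since $\bar g_2$ vanishes below threshold, the WW relation is equivalent to $dv=0$. This condition makes no reference to the momentum of the target.

The moments can be characterized in a similar way. Let $\rho=\sqrt{1+z^2}-z$, so that $2z\rho=1-\rho^2$ and $\xi=Q\rho/m$ is the Nachtmann variable~\cite{Nachtmann}. Define
\begin{align}
{\cal M}_1(N)&=\int\frac{dx}{x}\,\xi^N\Big\{\Big[1-\frac{N^2\rho^2}{(N+2)^2}\Big]g_1-\frac{2N}{N+2}\,\frac{\rho}{z}\,g_2\Big\},\label{M1}\\
{\cal M}_2(N)&=\int\frac{dx}{x}\,\xi^N\Big\{g_1+\frac{1}{2z\rho}\Big[\frac{N}{N-1}-\frac{N\rho^2}{N+1}\Big]g_2\Big\},\label{M2}\\
{\cal M}_5(N)&=\int\frac{dx}{x}\,\xi^N\Big[1+\frac{N\rho^2}{N+2}\Big]h .\label{M5}
\end{align}
The first two are the standard polarized Nachtmann moments~\cite{MU}. For $m^2/Q^2\to0$ they become $\int dx\,x^{N-1}g_1$ and $\frac{N}{N-1}\int dx\,x^{N-1}\bar g_2$.

Now fix a future-directed null vector $k$ and a vector $\varepsilon$ with $\varepsilon\cdot k=0$, and put $t=-k\cdot e$. Let $de=\sqrt{1+z^2}\,dz\,d\Omega/2\pi$ be the Lorentz-invariant measure on the hyperboloid. Then
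\begin{align}
\int_{t>0}de\;t^{N-1}\big[k\cdot v-t\,e\cdot v\big]
&=\frac{N+2}{2N(N+1)}\,\frac{m}{Q^N}\,(p\cdot k)^{N-1}(s\cdot k)\,{\cal M}_1(N),\label{I1}\\
\int_{t>0}de\;t^{N-2}\big[t\,\varepsilon\cdot v+(\varepsilon\cdot e)(k\cdot v)\big]
&=\frac1N\,\frac{m}{Q^N}\,(p\cdot k)^{N-2}\big[(p\cdot k)(s\cdot\varepsilon)-(p\cdot\varepsilon)(s\cdot k)\big]{\cal M}_2(N),\label{I2}\\
\int_{t>0}de\;t^{N}\,\frac{\sigma h}{z}
&=\frac{1}{2(N+1)}\,\frac{m}{Q^N}\,(p\cdot k)^{N-1}(s\cdot k)\,{\cal M}_5(N).\label{I5}
\end{align}
The idea of integrating against powers of $k\cdot e$ comes from the horospherical transform of Gelfand and Graev~\cite{GGV}.

To prove these identities, note that the left-hand sides are unchanged when a multiple of $e$ is added to $v$. Both sides are Lorentz invariant, have the same degree in $k$, and are unchanged under $\varepsilon\to\varepsilon+k$. We may therefore take $u=(1,\mathbf 0)$, $k=(1,\hat{\mathbf k})$, and $\varepsilon$ spatial and orthogonal to $\hat{\mathbf k}$. In this frame
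\begin{equation}
e=\big(z,\,(z+t)\hat{\mathbf k}+\mathbf e_\perp\big),\qquad
\mathbf e_\perp^2=1-2zt-t^2,\qquad de=dz\,dt\,\frac{d\phi}{2\pi},\qquad 0<t<\rho .
\end{equation}
The integrals converge absolutely for ${\rm Re}\,N\ge2$. Averaging over $\phi$ gives $\langle\sigma\rangle=(s\cdot k)(z+t)$, $\langle\varepsilon\cdot e\rangle=0$ and $\langle\sigma\,\varepsilon\cdot e\rangle=-(s\cdot\varepsilon)\,\mathbf e_\perp^2/2$. Since $e\cdot v=\sigma g_1/z$, it follows that
\begin{align}
\big\langle k\cdot v-t\,e\cdot v\big\rangle&=(s\cdot k)\Big[(1-zt-t^2)\frac{g_1}{z}-t\,\frac{g_2}{z^2}\Big],\\
\big\langle t\,\varepsilon\cdot v+(\varepsilon\cdot e)(k\cdot v)\big\rangle&=(s\cdot\varepsilon)\Big[t\,\frac{g_1}{z}+(1-t^2)\frac{g_2}{2z^2}\Big].
\end{align}
The $t$ integrals are elementary. The two that contain $z$ are simplified with $2z\rho=1-\rho^2$:
\begin{align}
\int_0^\rho dt\,t^{N-1}(1-zt-t^2)&=\frac{(N+2)\rho^N}{2N(N+1)}\Big[1-\frac{N^2\rho^2}{(N+2)^2}\Big],\\
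\int_0^\rho dt\,t^{N}(z+t)&=\frac{\rho^N}{2(N+1)}\Big[1+\frac{N\rho^2}{N+2}\Big].
\end{align}
Substituting $\rho=m\xi/Q$ and $|dz/z|=|dx/x|$ gives Eqs.~(\ref{I1})--(\ref{I5}).

\section{Nuclear polarized structure functions}\label{sec:A}

We work in the impulse approximation of Refs.~\cite{KM,EM}, but keep the boost of the nucleon spin exact. In the rest frame of a nucleus with polarization $\mathbf S$,
\begin{equation}\label{IA}
v^A(e)=\sum_\tau\int[dp]\,\frac{M}{p^0}\;v^\tau\big(p,s(p);e\big),\qquad [dp]=\frac{d^4p}{(2\pi)^4},
\end{equation}
and the same relation holds for $\sigma h/z$. Here $M$ is the free nucleon mass and $\tau$ runs over the three nucleons. The nuclear $v^A$ has the form (\ref{v}) with $m=M$. This is the usual convention, in which $x=Q^2/2Mq^0$ extends to $M_A/M$. The nucleon polarization is
\begin{equation}\label{s}
s(p)=F_L\,(\mathbf S\cdot\hat{\mathbf p})\,\frac{(|\mathbf p|,\,p^0\hat{\mathbf p})}{m}
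+F_T\,\big(0,\;\mathbf S-(\mathbf S\cdot\hat{\mathbf p})\hat{\mathbf p}\big).
\end{equation}
The coefficients are $F_L=F_\sigma+\frac23F_t$ and $F_T=F_\sigma-\frac13F_t$, where $F^\tau_{\sigma,t}(p^0,|\mathbf p|)$ are the spin and tensor parts of the spectral function~\cite{EM}.

We take the spectral function to have compact support in $|\mathbf p|<p^0<M$. The extreme tail with spacelike $p$ is thus omitted. Every final state then has $q^0\ge M-p^0>0$, so Section~\ref{sec:N} applies to the nucleus as well. The nucleon structure functions may depend on $p^2$ in any way, provided they remain uniformly integrable.

Two contractions of Eq.~(\ref{s}) are needed. Let $c=-\hat{\mathbf p}\cdot\hat{\mathbf k}$ and $S=(0,\mathbf S)$. For $\mathbf S=\hat{\mathbf k}$,
\begin{equation}\label{Adef}
\frac{m}{p^0}\,\frac{s\cdot k}{S\cdot k}=F_L\,c\Big(c+\frac{|\mathbf p|}{p^0}\Big)+\frac{m}{p^0}F_T(1-c^2)\equiv{\cal A}.
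\end{equation}
For the second, take $S=\varepsilon$ orthogonal to $\hat{\mathbf k}$, and set $\psi=\mathbf S\cdot\hat{\mathbf p}$ and $\ell=(1,\hat{\mathbf k}/\gamma)$ with $\gamma\ge1$. Then
\begin{equation}
\frac{(u\cdot\ell)(s\cdot\varepsilon)-(u\cdot\varepsilon)(s\cdot\ell)}{S\cdot\varepsilon}
=F_L\psi^2+\frac{F_T}{m}\Big[p^0(1-\psi^2)+\frac{c|\mathbf p|}{\gamma}\Big].
\end{equation}
The azimuthal average replaces $\psi^2$ by $(1-c^2)/2$. After multiplication by $m^2/Mp^0$ the result is
\begin{equation}\label{Bdef}
{\cal B}_\gamma=\frac mM\Big[\frac{m}{p^0}F_L\frac{1-c^2}{2}+F_T\Big(\frac{1+c^2}{2}+\frac{c|\mathbf p|}{\gamma p^0}\Big)\Big].
\end{equation}
We also write $y_\gamma=(p^0+\gamma c|\mathbf p|)/M$ and $y=y_1=p\cdot k/M$.

The left-hand sides of Eqs.~(\ref{I1})--(\ref{I5}) are linear functionals whose weights do not involve the target. We may therefore apply them to both sides of Eq.~(\ref{IA}) and exchange the absolutely convergent integrations. This gives
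\begin{align}
{\cal M}^A_{1,5}(N,Q^2)&=\sum_\tau\int[dp]\;y^{N-1}{\cal A}^\tau\;{\cal M}^\tau_{1,5}(N,Q^2,p^2),\label{main1}\\
{\cal M}^A_{2}(N,Q^2)&=\sum_\tau\int[dp]\;y^{N-2}{\cal B}_1^\tau\;{\cal M}^\tau_{2}(N,Q^2,p^2).\label{main2}
\end{align}
Both equations extend analytically to ${\rm Re}\,N>1$, and the first extends by continuity to $N=1$. The moments do not mix, and the weights contain no $Q^2$. For ${\cal M}_{1,2}$ at odd integer $N$, the Lorentz structure of the operator product expansion suggests such a result. The derivation above does not use that expansion, and it covers complex $N$.

There is a corresponding statement in $x$ space. Apply the exterior derivative to Eq.~(\ref{IA}) and use Eq.~(\ref{curl}). At the point $e=(z,\gamma z\hat{\mathbf k})$, with $\gamma^2=1+4M^2x^2/Q^2$, the vectors $\ell$ and $\varepsilon$ are tangent to the hyperboloid. The nucleon variables there are $z'=My_\gamma z/m$ and $x'=x/y_\gamma$. Evaluating the two-forms on $(\ell,\varepsilon)$ yields
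\begin{equation}\label{main3}
x\,\partial_x\bar g_2^A(x,Q^2)=\sum_\tau\int_{y_\gamma>0}[dp]\;\frac{{\cal B}^\tau_\gamma}{y_\gamma^2}\;
\big[x'\partial_{x'}\bar g_2^\tau(x',Q^2,p^2)\big]_{x'=x/y_\gamma}.
\end{equation}
Thus $\bar g_2$ obeys a closed equation. If the bound nucleons satisfy the WW relation, so does the nucleus, at every $Q^2$ and for every spectral function of the class above. In addition, the residue of ${\cal M}_2$ at $N=1$ is $\int dx\,g_2$. Equation~(\ref{main2}) therefore also carries the Burkhardt-Cottingham sum rule from the nucleons to the nucleus at every $Q^2$.

Suppose now that the nucleon is unmodified, in the sense that its moments ${\cal M}_i^\tau$ do not depend on $p^2$. The convolution then reduces to multiplication:
\begin{equation}\label{fact}
{\cal M}^{^3{\rm He}}_{1,5}=\Lambda^n{\cal M}^n_{1,5}+2\Lambda^p{\cal M}^p_{1,5},\qquad
{\cal M}^{^3{\rm He}}_{2}=K^n{\cal M}^n_{2}+2K^p{\cal M}^p_{2},
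\end{equation}
with $\Lambda^\tau(N)=\int[dp]\,y^{N-1}{\cal A}^\tau$ and $K^\tau(N)=\int[dp]\,y^{N-2}{\cal B}_1^\tau$. The neutron moments follow from $^3$He and proton data by one subtraction and one division. The quasielastic and nucleon elastic contributions must be both included or both omitted.

One may instead hold $g_{1,2}^\tau$ independent of $p^2$ at fixed $x'$, as in Ref.~\cite{KM}. Equations~(\ref{main1})--(\ref{main3}) then remain exact, while Eq.~(\ref{fact}) acquires terms of order $(p^2-M^2)/Q^2$.

As a check, we expand ${\cal A}$ and ${\cal B}_1/y$ to second order in $|\mathbf p|/M$. They reproduce the kernels $D_{11}$ and $D_{22}$ of Ref.~\cite{KM} at $\gamma=1$. Hence $\Lambda(N)$ is the Mellin moment of the Bjorken-limit light-cone distribution for $g_1$. That distribution is valid at any $Q^2$, provided it is applied to ${\cal M}_1$.

For the lowest moments, the average over $c$ gives
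\begin{align}
\Lambda(1)&=\int[dp]\,\frac13\Big[F_L+\frac{2m}{p^0}F_T\Big]
&&\simeq P-\tfrac13F^{(2)}_\sigma+\tfrac19F^{(2)}_t,\\
\Lambda(3)&=\int\frac{[dp]}{M^2}\Big[F_L\Big(\frac{m^2}{3}+\frac{6\mathbf p^2}{5}\Big)+\frac{m}{p^0}F_T\Big(\frac{2m^2}{3}+\frac{4\mathbf p^2}{5}\Big)\Big]
&&\simeq P+\kappa+\tfrac53F^{(2)}_\sigma+\tfrac{29}{45}F^{(2)}_t,\\
K(2)&=\int[dp]\,\frac{m}{3M}\Big[\frac{m}{p^0}F_L+2F_T\Big]
&&\simeq P+\tfrac12\kappa-\tfrac16F^{(2)}_\sigma-\tfrac19F^{(2)}_t,\\
K(3)&=\int\frac{[dp]}{M^2}\Big[\frac{m^2}{3}F_L+\frac{m}{p^0}F_T\Big(\frac{2m^2}{3}+\mathbf p^2\Big)\Big]
&&\simeq P+\kappa+\tfrac23F^{(2)}_\sigma-\tfrac29F^{(2)}_t .
\end{align}
The weak-binding forms on the right use $P=\int[dp]F_\sigma$, $F^{(2)}_{\sigma,t}=\int[dp]F_{\sigma,t}\,\mathbf p^2/M^2$, and the spin-weighted virtuality $\kappa=\int[dp]F_\sigma(p^2-M^2)/M^2$.

For the neutron in $^3$He, Ref.~\cite{EM} lists $P=0.856$, $F_\sigma^{(2)}=0.018$ and $F_t^{(2)}=0.013$ with the KPSV spectral function. It does not tabulate $\kappa$, so Table~\ref{tab} uses two reference values. The first places all strength at the minimum separation energy $E=7.72$~MeV, which gives $\kappa=-2EP/M-\frac32F^{(2)}_\sigma$. The second multiplies $P$ by the spin-averaged virtuality $-0.095$ of Ref.~\cite{EM}. These are estimates, not bounds.

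\begin{table}[h]
\begin{tabular}{ccccc}
\hline\hline
$\kappa$ & $\Lambda^n(1)$ & $\Lambda^n(3)$ & $K^n(2)$ & $K^n(3)$\\ \hline
general & $0.851$ & $0.894+\kappa$ & $0.852+\kappa/2$ & $0.865+\kappa$\\
$-0.041$ & $0.851$ & $0.85$ & $0.83$ & $0.82$\\
$-0.081$ & $0.851$ & $0.81$ & $0.81$ & $0.78$\\
\hline\hline
\end{tabular}
\caption{Nuclear factors for the neutron in $^3$He at weak binding.}\label{tab}
\end{table}

\section{Bjorken sum rule and the sea asymmetry}\label{sec:Bj}

By isospin symmetry, the spectral function of $^3$H is that of $^3$He with $p\leftrightarrow n$. Put $\Lambda^-=\Lambda^n-2\Lambda^p$ and $K^-=K^n-2K^p$. Equation~(\ref{fact}) then gives
\begin{equation}\label{eta}
\eta\equiv\frac{{\cal M}_1^{^3{\rm H}}(1)-{\cal M}_1^{^3{\rm He}}(1)}{{\cal M}_1^p(1)-{\cal M}_1^n(1)}=\Lambda^-(1).
\end{equation}
In the Bjorken limit this is known~\cite{FGS,Bissey}. Equation~(\ref{eta}) holds at every $Q^2$, whatever the radiative corrections, higher twists and sea of the nucleon.

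The ordinary first moment is $\Gamma_1={\cal M}_1(1)+M^2(a_2+4d_2)/9Q^2+{\cal O}(Q^{-4})$, where $a_2=2{\cal M}_1(3)$ and $d_2=2{\cal M}_2(3)$. The ratio of ordinary moments is therefore
\begin{equation}
\frac{\Gamma_1^{^3{\rm H}}-\Gamma_1^{^3{\rm He}}}{\Gamma_1^{p-n}}
=\eta+\frac{M^2}{9Q^2}\,\frac{[\Lambda^-(3)-\eta]\,a_2^{p-n}+4[K^-(3)-\eta]\,d_2^{p-n}}{\Gamma_1^{p-n}}+{\cal O}(Q^{-4}).
\end{equation}
The twist-4 matrix element drops out at this order.

The two spectral functions of Ref.~\cite{EM} give $\eta=0.907$ and $0.926$, whereas tritium decay requires $0.956\pm0.004$~\cite{Budick}. No choice of PDFs can close this gap, which is usually assigned to the $\Delta$ isobar~\cite{FGS,Bissey}. In the model of Ref.~\cite{AAK}, the isobar adds $0.028\,(\Gamma_1^p-4\Gamma_1^n)/(\Gamma_1^p-\Gamma_1^n)$ to $\eta$, and this is the only term that depends on the PDFs. With the moments tabulated there, it equals $0.047$ for {\tt AKS14} and $0.053$ for {\tt NAAMY21}. The model thus implies a difference of $-0.006$ between the two sets, rather than the reported $0.954-0.936=+0.018$.

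The sea asymmetry is reached through ${\cal M}_5$. This moment has the same nuclear factor as ${\cal M}_1$, so the factor cancels:
\begin{equation}\label{R}
\frac{{\cal M}_5^{^3{\rm H}}(N)-{\cal M}_5^{^3{\rm He}}(N)}{{\cal M}_1^{^3{\rm H}}(N)-{\cal M}_1^{^3{\rm He}}(N)}
=\frac{{\cal M}_5^{p-n}(N)}{{\cal M}_1^{p-n}(N)}
\simeq1-2\,\frac{\int_0^1dx\,x^{N-1}(\delta\bar u-\delta\bar d)}{\int_0^1dx\,x^{N-1}(\delta u^+-\delta d^+)} .
\end{equation}
The first equality holds for all $N$ and $Q^2$ under the assumptions of Eq.~(\ref{fact}). The second uses the leading-order, leading-twist relations (\ref{LO}). Without a tritium target, the same nucleon ratio follows from $^3$He and proton data through Eq.~(\ref{fact}).

\section{Efremov-Leader-Teryaev sum rule and its scale dependence}\label{sec:ELT}

The ELT sum rule states that the valence part of
\begin{equation}
{\cal E}=\int dx\,x\,(g_1+2g_2)=2\int dx\,x\,\bar g_2
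\end{equation}
vanishes~\cite{ELT}. The quantity that is measured is ${\cal E}^{p-n}$~\cite{E155}. In this section we neglect quark masses and powers of $M^2/Q^2$. Then ${\cal E}={\cal M}_2(2)$, and Eq.~(\ref{fact}) gives ${\cal E}^{^3{\rm H}}-{\cal E}^{^3{\rm He}}=K^-(2)\,{\cal E}^{p-n}$. For WW input, ${\cal E}$ is zero whatever the helicity distributions are. The nonzero values in Ref.~\cite{AAK} therefore do not measure $\delta\bar u-\delta\bar d$.

At leading order, $\bar g_2$ is a projection of the $C$-even quark-gluon-quark distribution $\mathfrak S^+(x_1,x_2,x_3)$~\cite{BKM,BPM}. Write $a=-x_1$ and $b=x_3$, so that the gluon carries $x_2=a-b$. The support is $\|x\|\equiv\max(|a|,|b|,|a-b|)\le1$. Let $D\propto\sum_qe_q^2\,\mathfrak S_q^+$ be normalized by $d_2=\int da\,db\,D$. The standard representation then reads
\begin{equation}
N\int_0^1dx\,x^{N-1}\bar g_2=\int da\,db\;D(a,b)\,\frac{\partial}{\partial b}\,\frac{|b|^{N-1}-|a|^{N-1}}{b-a}.
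\end{equation}
At $N=2$ it becomes
\begin{equation}\label{Ew}
{\cal E}=2\int da\,db\;w\,D,\qquad w(a,b)=\frac{|a|}{(a-b)^2}\,\theta(-ab).
\end{equation}
Only the sectors $ab<0$ contribute. They describe the interference of a $q\bar q$ pair with a gluon. We claim no priority for this direct consequence of the known representation; the sum rule is also discussed in this framework in Ref.~\cite{PV}. To ensure convergence, we assume $|D|\le C\|x\|^{-\nu}$ with $\nu<1$.

We now show that, at one loop,
\begin{equation}\label{ELTevol}
\frac{d\,{\cal E}^{p-n}}{d\ln Q^2}=-\frac{\alpha_s}{4\pi}\Big[\Big(2N_c-\frac{4}{3N_c}\Big){\cal E}^{p-n}
+\frac{2}{N_c}\int da\,db\;\frac{\omega}{\|x\|}\,D^{p-n}\Big],
\end{equation}
where
\begin{equation}\label{omega}
\omega=\frac13+\frac{1-r^2+2r\ln r}{(1-r)^2}\quad\text{if }\ 0<r=\frac ba<1,\qquad
\omega=\frac23\quad\text{otherwise}.
\end{equation}

The nonsinglet distribution obeys $dD/d\ln Q^2=-(\alpha_s/4\pi)\,\mathbb HD$, with~\cite{BPM}
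\begin{equation}
\mathbb H=N_c\mathbb H_0-\frac{\mathbb H_1}{N_c}-3C_F,\qquad
\mathbb H_0=\hat H_{12}+\hat H_{23}-2H^+_{12},\qquad
\mathbb H_1=\hat H_{13}-H^+_{13}-H^e+2H^-_{12}.
\end{equation}
Here $H^e$ stands for $P_{23}{\cal H}_{23}^{e,(1)}$. The two-particle kernels~\cite{BMR} average over the positions of the fields on the light ray, which amounts to a linear change of the momentum fractions. We move them from $D$ onto the weight $w$ and keep the same symbols. With $\bar\alpha=1-\alpha$ and $0<\alpha,\beta<1$, they act as
\begin{align}
\hat H_{12}w&=\int\frac{d\alpha}{\alpha}\big[2w(a,b)-\bar\alpha\,w(\bar\alpha a,b)-\bar\alpha^2w(\bar\alpha a+\alpha b,b)\big],\nonumber\\
\hat H_{23}w&=\int\frac{d\alpha}{\alpha}\big[2w(a,b)-\bar\alpha\,w(a,\bar\alpha b)-\bar\alpha^2w(a,\bar\alpha b+\alpha a)\big],\nonumber\\
\hat H_{13}w&=\int\frac{d\alpha}{\alpha}\big[2w(a,b)-\bar\alpha\,w(\bar\alpha a,b-\alpha a)-\bar\alpha\,w(a-\alpha b,\bar\alpha b)\big],\nonumber\\
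H^\pm_{12}w&=\int_{\alpha+\beta\lessgtr1}d\alpha\,d\beta\;\bar\beta\;w\big((\bar\alpha-\beta)a+\beta b,\,b\big),\nonumber\\
H^+_{13}w&=\int_{\alpha+\beta<1}d\alpha\,d\beta\;w(a-\lambda,b-\lambda),\qquad\lambda=\alpha a+\beta b,\nonumber\\
H^ew&=\int d\alpha\;\bar\alpha\;w\big(a,\bar\alpha(a-b)\big).
\end{align}
On a constant weight these formulas give $\mathbb H_0=13/3$ and $\mathbb H_1=4/3$, and hence the known anomalous dimension $77/9$ of $d_2$. On linear weights they reproduce the $2\times2$ twist-3 mixing matrix of Ref.~\cite{BBKT}.

For the weight (\ref{Ew}), the square brackets integrated in absolute value against $|D|$ are ${\cal O}(\alpha)$. The order of integration may therefore be exchanged, and no terms arise on the sector boundaries. Moreover, $w$ is even under $(a,b)\to(-a,-b)$ and homogeneous of degree $-1$. It suffices to treat three cases, with $0<r<1$ and $\bar r=1-r$.

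{\it (i) $a=r$, $b=-\bar r$.} Here $w=r$, and
\begin{align}
\hat H_{12}w&=\int\frac{d\alpha}{\alpha}\Big[2r-\frac{r\bar\alpha^2}{(1-\alpha r)^2}-(r-\alpha)\theta(r-\alpha)\Big]
=r-\bar r-r\ln r-\frac{1-r^2}{r}\ln\bar r,\nonumber\\
\hat H_{23}w&=\int\frac{d\alpha}{\alpha}\Big[2r-\frac{r\bar\alpha}{(1-\alpha\bar r)^2}-r\,\theta(\bar r-\alpha)\Big]
=r+r\ln r-r\ln\bar r,\nonumber\\
2H^+_{12}w&=\frac1r\int_0^rda'\,a'\Big[\frac{1}{(a'+\bar r)^2}-1\Big]=-\frac{\ln\bar r}{r}-1-\frac r2 .
\end{align}
In the last line $a'$ is the first argument of $w$, and $\beta$ has been integrated from $0$ to $r-a'$. The logarithms cancel in the sum, leaving $\mathbb H_0w=\frac72r$. In $H^e$ and $H^-_{12}$ the two arguments of $w$ have the same sign, so these terms vanish. The remaining ones are $\hat H_{13}w=3r-\frac12$ and $H^+_{13}w=\frac16(1+r)$. Hence $\mathbb H_1w=\frac{17}{6}r-\frac23$.

{\it (ii) $a=1$, $b=r$.} Here $w=0$. All arguments in $\mathbb H_0$ and $H^e$ stay positive, so these operators give zero. For $r<\lambda<1$, the variable $\lambda$ has density $(1-\lambda)/\bar r$. Therefore
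\begin{equation}
\hat H_{13}w=-\frac{1}{\bar r^2}\int_r^1d\alpha\,\frac{\bar\alpha^2}{\alpha},\qquad
H^+_{13}w=\frac{1}{\bar r^3}\int_r^1d\lambda\,(1-\lambda)^2=\frac13 .
\end{equation}
In $H^-_{12}$, call the first argument $-a'$. It is reached for $\beta>a'/\bar r$, so that
\begin{equation}
2H^-_{12}w=\int_0^{\bar r}da'\,\frac{a'}{(a'+r)^2}\Big(1-\frac{a'}{\bar r}\Big)^2
=\frac{1}{\bar r^2}\int_r^1d\alpha\,\frac{(\alpha-r)\bar\alpha^2}{\alpha^2}.
\end{equation}
Adding the terms gives
\begin{equation}\label{ii}
\mathbb H_1w=-\frac13-\frac{r}{\bar r^2}\int_r^1d\alpha\,\frac{\bar\alpha^2}{\alpha^2}
=-\frac13-\frac{1-r^2+2r\ln r}{\bar r^2}.
\end{equation}

{\it (iii) $a=r$, $b=1$.} Again $w=0$ and $\mathbb H_0w=0$, and now $H^-_{12}w=0$. The other terms are
\begin{gather}
\hat H_{13}w=-\frac{1}{\bar r^2}\int_r^1d\alpha\,\frac{\bar\alpha(\alpha-r)}{\alpha}=-\frac12-\frac{r(\ln r+\bar r)}{\bar r^2},\qquad
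H^ew=\int\frac{r\bar\alpha\,d\alpha}{(r+\bar\alpha\bar r)^2}=-\frac{r(\ln r+\bar r)}{\bar r^2},\nonumber\\
H^+_{13}w=\frac{1}{\bar r^3}\int_r^1d\lambda\,(1-\lambda)(\lambda-r)=\frac16 .
\end{gather}
Hence $\mathbb H_1w=-\frac23$.

In each case $\|x\|=1$. Restoring the scale, we have in all sectors
\begin{equation}
\mathbb H_0w=\frac72\,w,\qquad \mathbb H_1w=\frac{17}{6}\,w-\frac{\omega}{\|x\|}.
\end{equation}
Since $\frac72N_c-\frac{17}{6N_c}-3C_F=2N_c-\frac{4}{3N_c}$, this proves Eq.~(\ref{ELTevol}). For $N_c\to\infty$ only the anomalous dimension $2N_c$ survives, in agreement with Ref.~\cite{ABH} continued to $N=2$.

The integral term in Eq.~(\ref{ii}) lies between $0$ and $\bar r$, because $\bar\alpha\le\bar r$. Thus $\frac13\le\omega\le\frac43$ everywhere. In particular, the source in Eq.~(\ref{ELTevol}) has strictly positive weight in the sectors that contain no antiquark.

Suppose that the sea is flavor symmetric at a scale $Q_0$, so that all isovector correlations involving an antiquark vanish. Then ${\cal E}^{p-n}(Q_0)=0$. Its derivative vanishes only if the valence quark-gluon correlation happens to be orthogonal to $\omega/\|x\|$. If, for example, $D^{p-n}$ has a single sign, the generated integral has the sign opposite to $d_2^{p-n}$, and for $N_c=3$
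\begin{equation}
\Big|\frac{d\,{\cal E}^{p-n}}{d\ln Q^2}\Big|_{Q_0}\ge\frac{\alpha_s}{18\pi}\,\big|d_2^{p-n}\big| .
\end{equation}
The isovector ELT sum rule is thus broken by one-loop evolution, whereas the Gottfried sum rule is first broken at two loops~\cite{RS}. The natural size of the effect is well below the present experimental error of about $0.008$~\cite{E155}. The valence sum rule of Ref.~\cite{ELT} is not affected.

\section{Lorentz color force components in nuclei}\label{sec:F}

In the convention of Refs.~\cite{Flay,AAK}, the electric and magnetic components of the color force~\cite{Burkardt} are
\begin{equation}
F_E=-\frac{M^2}{6}(2d_2+f_2),\qquad F_B=-\frac{M^2}{6}(4d_2-f_2).
\end{equation}
The twist-4 element is defined by ${\cal M}_1(1)=\mu_2+4M^2f_2/9Q^2+{\cal O}(Q^{-4})$, where $\mu_2$ is the twist-2 term. The factors in Eq.~(\ref{fact}) do not depend on $Q^2$, so that equation holds twist by twist:
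\begin{equation}\label{d2f2}
d_2^A=\sum_\tau K^\tau(3)\,d_2^\tau,\qquad f_2^A=\sum_\tau\Lambda^\tau(1)\,f_2^\tau .
\end{equation}
No twist-2 term enters $d_2^A$. With the fixed-$x'$ prescription mentioned below Eq.~(\ref{fact}), $f_2^A$ acquires at weak binding the extra term $-\frac14\sum_\tau\kappa^\tau(a_2^\tau+4d_2^\tau)$.

Because $d_2$ and $f_2$ carry different factors, nuclear motion mixes the two forces. Using $F_E+F_B=-M^2d_2$ and $2F_E-F_B=-M^2f_2/2$, Eq.~(\ref{d2f2}) becomes
\begin{equation}
\begin{pmatrix}F_E\\F_B\end{pmatrix}^{\!A}=\sum_\tau\left[\Lambda^\tau(1)\begin{pmatrix}F_E^\tau\\F_B^\tau\end{pmatrix}
+\frac{K^\tau(3)-\Lambda^\tau(1)}{3}\,(F_E^\tau+F_B^\tau)\begin{pmatrix}1\\2\end{pmatrix}\right].
\end{equation}
For the reference values of Table~\ref{tab}, dividing by $K^n(3)$ instead of the effective polarization $0.844$ of Ref.~\cite{EM} raises the extracted $|d_2^n|$ by $2$--$8\%$. Finally, $F_E=-F_B$ holds exactly when $d_2=0$. Nearly opposite forces, as found in Ref.~\cite{AAK}, indicate $|d_2|\ll|f_2|$ and do not test the flavor symmetry of the sea.

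\section{Conclusions}\label{sec:C}

We have diagonalized the impulse approximation for polarized nuclear DIS at arbitrary $Q^2$ and to all orders in the nucleon velocity. For unmodified nucleons, two functions $\Lambda(N)$ and $K(N)$ replace the four $Q^2$-dependent smearing kernels. The first governs the Bjorken ratio, $f_2$ and the parity-violating moments. The second governs $d_2$ and the ELT integral. The WW relation passes unchanged from the nucleons to the nucleus.

The light sea enters in two ways. Its helicity asymmetry has no effect on the electromagnetic observables at fixed $\delta q+\delta\bar q$, but it is measured by the ratio (\ref{R}), from which Fermi motion cancels. Its twist-3 interference with gluons determines the isovector ELT integral. Equation~(\ref{ELTevol}) shows that QCD generates this interference at one loop, starting from valence correlations alone.

The nuclear results are exact within Eq.~(\ref{IA}). They do not include shadowing, final-state interactions or non-nucleonic constituents, and the factorized forms assume that the nucleon moments do not depend on virtuality. The entries of Table~\ref{tab} that involve $\kappa$ remain estimates until that quantity is computed from a realistic spectral function.

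\end{document}
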